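\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}

\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\alphac{\alpha_{\rm c}}
\def\ac{a_{\rm c}}
\def\tc{t_{\rm c}}

\title{First-order melting in a self-avoiding model of DNA\\ above four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Causo, Coluzzi and Grassberger modelled DNA by two self-avoiding and mutually avoiding walks, which may share a site only at equal positions along the two strands and gain a weight $a$ each time they do so. Simulations and scaling arguments predict that this model melts through a first-order transition. We prove this for nearest-neighbour walks in sufficiently high dimensions, and in every dimension $d\geq5$ when the steps are sufficiently spread out or the repulsion is sufficiently weak. We also determine the generating function up to constant factors throughout its domain of convergence. The proof does not use the lace expansion.
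\end{abstract}

\section{Introduction}
When DNA is heated its two strands come apart, and experiments show that they do so abruptly. A natural way to study this on a lattice is to represent each strand by a self-avoiding walk (SAW). We fix a finite non-empty set of steps $\Omega\subset\Z^d\setminus\{0\}$ which is \emph{symmetric}, meaning invariant under permutations and sign changes of the coordinates, and write $q=|\Omega|$. We also fix a repulsion strength $\lambda\in[0,1]$. A walk receives a factor $1-\lambda$ for each pair of its monomers which occupy the same site, so that $\lambda=1$ gives SAWs. The total weight $c_n$ of $n$-step walks from the origin is submultiplicative, and hence
\[\mu=\lim_{n\to\infty}c_n^{1/n}\]
exists and satisfies $c_n\geq\mu^n$.

A molecule of length $n$ is a pair $(\omega^1,\omega^2)$ of $n$-step walks from the origin. Its monomers are the common \emph{root}, which has index $0$, and two monomers $\omega^1_i,\omega^2_i$ of each index $1\leq i\leq n$. A \emph{contact} is an index $i\geq1$ with $\omega^1_i=\omega^2_i$, and represents a bound base pair. A \emph{collision} is a pair of monomers of different indices on the same site, whether or not they belong to the same strand. The partition function is
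\[Z_n(\alpha)=\sum_{(\omega^1,\omega^2)}(1-\lambda)^{\#\text{collisions}}\,e^{\alpha\,\#\text{contacts}},\]
where $\alpha\geq0$ is the binding energy in units of $k_BT$. With nearest-neighbour steps and $\lambda=1$ this is the model of Causo, Coluzzi and Grassberger~\cite{CCG}.

We will see in Lemma~\ref{lem:limit} that the free energy
\[f(\alpha)=\lim_{n\to\infty}\frac1n\log Z_n(\alpha)\]
exists. It is convex and non-decreasing. Since $c_{2n}\leq Z_n(0)\leq c_n^2$, we have $f(0)=2\log\mu$, while a straight double strand shows that $f(\alpha)\geq\alpha$. There is therefore a largest value $\alphac$ at which $f=2\log\mu$, called the \emph{melting point}. The density of contacts $\rho(\alpha)$ is the right derivative of $f$. It vanishes below $\alphac$, and the transition is \emph{first-order} if $\rho(\alphac)>0$.

We will study $f$ through the generating function
\[Z(z,a)=\sum_{n\geq0}Z_n(\log a)\,z^n,\]
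whose radius of convergence in $z$ is $e^{-f(\log a)}$.

\subsection{Solvable models}
A molecule splits at its contacts into bound steps, open \emph{loops}, and a final pair of free ends. The models which have been solved are those in which these parts do not interact. The order of the transition then depends on the exponent $c$ for which the critical weight of loops of length $n$ decays like $n^{-c}$, and it is first-order when $c>2$ (see~\cite{Giacomin,RG}). There are three main examples.
\begin{itemize}
\item {\bf Random walk loops.}~\cite{PS} This is the model of Poland and Scheraga, and corresponds to $\lambda=0$. Here $c=d/2$, so the transition is first-order exactly when $d\geq5$.
\item {\bf Self-avoiding loops.}~\cite{Fisher} Each loop avoids itself but ignores the rest of the molecule. The predicted values are $c=3/2$ for $d=2$ and $c\approx1.76$ for $d=3$.
\item {\bf Directed chains.}~\cite{RG} The parts are joined at their extreme points in a fixed direction, so that they cannot meet. Some of these models have first-order transitions in two and three dimensions.
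\end{itemize}
The first two count configurations which ought to be forbidden, and the third omits configurations which ought to be allowed.

\subsection{The interacting model}
For the full model, the simulations of~\cite{CCG} in three dimensions indicate a first-order transition with crossover exponent $\phi=1$; see also~\cite{COS}. Kafri, Mukamel and Peliti~\cite{KMP} used the scaling theory of polymer networks to predict a first-order transition for all $d\geq2$, and a field-theoretic treatment has recently been given in~\cite{Dengler}. As far as we know, the order of the transition has not been established for any $\lambda>0$ in any dimension $d\geq2$.

Here we prove that the transition is first-order whenever
\begin{equation}\label{eq:hyp}
d\geq5\qquad\text{and}\qquad\lambda/q\leq\varepsilon,
\end{equation}
where $\varepsilon>0$ is an absolute constant (Theorem~\ref{thm:order}). This covers the nearest-neighbour model of~\cite{CCG} in all sufficiently high dimensions, where we find that the density jumps from $0$ to $1-O(d^{-1/2})$. In every dimension $d\geq5$ it covers strictly self-avoiding strands with a large enough step set, and weakly self-avoiding strands with any step set. We also find $Z(z,a)$ up to constant factors (Theorem~\ref{thm:gf}). Our results do not reach the physical dimension $d=3$.

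For a single strand, mean-field behaviour above four dimensions is known from the lace expansion~\cite{BS,HS,MS}. This controls an isolated loop. It does not control the bound phase, which is a different self-avoiding object, made of loops whose sizes have a power-law tail at the melting point.

To treat that object we combine the differential inequality of Bovier, Felder and Fr\"ohlich~\cite{BFF} with an induction on scales, in which the two-point function at one scale serves as a random walk step at the next. Random walk arguments of this kind were developed as a replacement for the lace expansion by Duminil-Copin and Panis~\cite{DP} and by Duminil-Copin, Markar, Panis and Slade~\cite{DMPS}, and the continuity argument which closes the induction goes back to Slade~\cite{Slade}. The version given here needs only a bound on the \emph{mean} size of a loop. This is made possible by an estimate for convolution powers (Lemma~\ref{lem:conv}), which we prove by the sumset method of Hal\'asz~\cite{Halasz}.

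\section{Generating functions}
For functions on $\Z^d$ we write $*$ for convolution, $\delta$ for the indicator of the origin, and $\|\cdot\|$ for the $\ell^2$ norm. We will often use the bounds $\|F*F'\|_\infty\leq\|F\|\,\|F'\|$ and $\|F*F'\|_p\leq\|F\|_1\|F'\|_p$.

\subsection{Chains of beads}
We begin with a general setting, which will be applied first to one strand and then to two. A \emph{bead} $b$ has a displacement $x_b\in\Z^d$ and finitely many monomers, $v_b(x)$ of them at the site $x$, with $v_b(x_b)\geq1$. Let $p$ be a probability distribution on a countable set of beads which is invariant under permutations and sign changes of the coordinates. Define
\[J(x)=\sum_{b:\,x_b=x}p(b),\qquad V(x)=\sum_bp(b)v_b(x),\qquad \tilde V(x)=\sum_bp(b)v_b(x_b-x).\]
We assume that, for some $M\geq2$,
\begin{equation}\label{eq:M}
J(0)\leq1-\frac1M\qquad\text{and}\qquad\|V\|_1=\|\tilde V\|_1\leq M,
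\end{equation}
and we set $\theta=\|V\|_\infty$. Since $J\leq V$, we have $\|J\|^2\leq\theta$ and $\|V\|^2\leq M\theta$.

A \emph{chain} is a sequence $\gamma=(b_1,\dots,b_m)$, with $m\geq0$, in which the bead $b_i$ is translated by $x_{b_1}+\dots+x_{b_{i-1}}$. Its weight is
\[w(\gamma)=t^mp(b_1)\cdots p(b_m)(1-\lambda)^{N(\gamma)},\]
where $N(\gamma)$ counts the pairs of monomers which lie in different beads and on the same site. Let $G_t(x)$ be the total weight of chains with displacement $x$, and let $\chi(t)=\|G_t\|_1=\sum_m\chi_mt^m$.

Cutting a chain into pieces, and ignoring the collisions between different pieces, can only increase its weight. In particular $\chi_{m+m'}\leq\chi_m\chi_{m'}$, and $\chi_0=\chi_1=1$. The radius of convergence $\tc$ of $\chi$ is thus at least $1$. If it is finite then $\chi_m\geq\tc^{-m}$, so that $\chi(\tc)=\infty$.

\begin{lem}\label{lem:ineq}
For $0\leq s\leq t<\tc$,
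\begin{gather}
G_t\leq G_s+(t-s)\,G_s*J*G_t,\label{eq:upper}\\
(1-\beta(t))\chi(t)^2\leq\chi'(t)\leq\chi(t)^2,\label{eq:diff}
\end{gather}
where
\[\beta(t)=\lambda\left(2tM\|V*G_t\|_\infty+t^2M^2\|J*G_t*G_t\|_\infty\right).\]
\end{lem}

\begin{proof}
For~\eqref{eq:upper}, write $t^m-s^m=(t-s)\sum_{i=1}^ms^{i-1}t^{m-i}$ and cut the chain on both sides of its $i$th bead.

The derivative counts chains with a distinguished bead, so
\[\chi'(t)=\sum_{\gamma,b,\gamma'}w(\gamma)p(b)w(\gamma')(1-\lambda)^{N},\]
where $N$ counts the collisions between different members of the concatenated triple $(\gamma,b,\gamma')$. This gives the upper bound in~\eqref{eq:diff}. For the lower bound we use $(1-\lambda)^N\geq1-\lambda N$. Cutting on both sides of the bead which contains a given monomer shows that
\begin{equation}\label{eq:density}
\begin{split}
\sum_\gamma w(\gamma)\,\#\{\text{monomers at $x$, measured from the start of $\gamma$}\}&\leq t\chi(t)\,(G_t*V)(x),\\
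\sum_\gamma w(\gamma)\,\#\{\text{monomers at $-x$, measured from the end of $\gamma$}\}&\leq t\chi(t)\,(\tilde V*G_t)(x).
\end{split}
\end{equation}
There are two kinds of contribution to $\sum w(\gamma)p(b)w(\gamma')N$.
\begin{itemize}
\item {\bf Case 1.} One of the two monomers is in $b$. The other is in $\gamma$ or in $\gamma'$, and each choice contributes at most $t\chi^2(\tilde V*G_t*V)(0)\leq t\chi^2M\|V*G_t\|_\infty$.
\item {\bf Case 2.} One monomer is in $\gamma$ and the other is in $\gamma'$. This contributes at most $t^2\chi^2(\tilde V*G_t*J*G_t*V)(0)\leq t^2\chi^2M^2\|J*G_t*G_t\|_\infty$.
\end{itemize}
Adding these proves~\eqref{eq:diff}.
\end{proof}

The next lemma is where the dimension enters. It makes no assumption on the moments of $P$, and its constant does not depend on $d$.

\begin{lem}\label{lem:conv}
For each $M\geq2$ there is a constant $A\geq1$ with the following property. If $d\geq5$ and $P$ is a symmetric probability distribution on $\Z^d$ with $P(0)\leq1-1/M$, then
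\[\|P^{*k}\|\leq Ak^{-5/4}\|P*P\|\qquad\text{for all }k\geq2.\]
\end{lem}

\begin{proof}
The Fourier transform $\hat P$ is a real function on $\T^d=(\mathbb R/2\pi\Z)^d$. Put
\[\psi(\xi)=\left(1-\hat P(\xi)^2\right)^{1/2}=\Big(\frac12\sum_x(P*P)(x)\,|1-e^{i\xi\cdot x}|^2\Big)^{1/2}.\]
By Minkowski's inequality $\psi(\xi+\xi')\leq\psi(\xi)+\psi(\xi')$. Divide the coordinates into five blocks, each of size at least $\lfloor d/5\rfloor\geq d/9$, and write $\T^d=\T_1\times\dots\times\T_5$ accordingly, regarding each $\T_i$ as a subgroup of $\T^d$. Let $E(\eta)=\{\psi\leq\eta\}$ and $E_i(\eta)=E(\eta)\cap\T_i$. These sets are compact and contain $0$. We write $|\cdot|$ for normalised Haar measure on $\T^d$ or $\T_i$, as appropriate.

Subadditivity gives $E_1(\eta)\times\dots\times E_5(\eta)\subset E(5\eta)$. Conversely, suppose that $\xi=(\xi_1,\dots,\xi_5)\in E(\eta)$. Changing the sign of every block but the $i$th gives another point of $E(\eta)$, and adding the two points shows that $2\xi_i\in E_i(2\eta)$. The map $\xi\mapsto2\xi$ preserves Haar measure, so
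\begin{equation}\label{eq:product}
|E(\eta)|\leq\prod_{i=1}^5|E_i(2\eta)|\qquad\text{and}\qquad\prod_{i=1}^5|E_i(\eta)|\leq|E(5\eta)|.
\end{equation}
The sum of $m$ copies of $E_i(\eta)$ lies in $E_i(m\eta)$. Macbeath's theorem, which is stated in the Appendix, therefore gives
\begin{equation}\label{eq:sumset}
|E_i(m\eta)|\geq\min\{1,m|E_i(\eta)|\}.
\end{equation}

Let $P_i$ be the marginal of $P$ on the $i$th block. Invariance under permutations implies $P_i(0)\leq1-1/(9M)$, and invariance under sign changes implies $P_i(x)\leq1/2$ for $x\neq0$. The average of $\psi^2$ over $\T_i$ is thus $1-\|P_i\|^2\geq1/(9M)$. It follows that $|E_i(\eta_0)|<1$ for $\eta_0=1/(10\sqrt M)$.

For $0<\eta\leq\eta_0/2$, take $m=\lfloor\eta_0/(2\eta)\rfloor\geq\eta_0/(4\eta)$. Then~\eqref{eq:sumset} yields $m|E_i(2\eta)|\leq|E_i(\eta_0)|$. Since $5\eta_0\leq1/2$, we obtain from~\eqref{eq:product} that
\[|E(\eta)|\leq(4\eta/\eta_0)^5\,|E(1/2)|.\]
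This is trivially true for $\eta_0/2\leq\eta\leq1/2$ as well. Hence
\begin{align*}
\int_{E(1/2)}\hat P^{2k}\leq\int_{E(1/2)}e^{-k\psi^2}&=\int_0^\infty2k\eta e^{-k\eta^2}\,|E(\min\{\eta,1/2\})|\,d\eta\\
&\leq\Gamma(7/2)\,(4/\eta_0)^5\,k^{-5/2}\,|E(1/2)|.
\end{align*}
On $E(1/2)$ we have $\hat P^2\geq3/4$, so $|E(1/2)|\leq2\int\hat P^4$. Outside $E(1/2)$ we have $\hat P^{2k}\leq(3/4)^{k-2}\hat P^4$. Altogether $\int\hat P^{2k}\leq A^2k^{-5/2}\int\hat P^4$ for a suitable $A$, and Parseval's identity completes the proof.
\end{proof}

\begin{prop}\label{prop:chain}
For each $M\geq2$ there are constants $\varepsilon_M,C_M>0$, with $C_M\varepsilon_M\leq1/2$, such that the following holds. If $d\geq5$, condition~\eqref{eq:M} is satisfied and $\lambda\theta\leq\varepsilon_M$, then $1\leq\tc\leq2$, and for all $0\leq t<\tc$,
\begin{gather}
\|J*G_t-J\|\leq C_M\|J*J\|,\qquad\|V*G_t\|_\infty\leq C_M\theta,\label{eq:norms}\\
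\frac1{\tc-t}\leq\chi(t)\leq\frac1{(1-C_M\lambda\theta)(\tc-t)}.\label{eq:chi}
\end{gather}
\end{prop}

\begin{proof}
Let $K=(8A)^4$, with $A$ as in Lemma~\ref{lem:conv}, and let $r=1-1/(2K)$. Fix $t<\tc$ and suppose for the moment that
\begin{equation}\label{eq:boot}
\beta(t)\leq\frac1{2K}.
\end{equation}
The function $\beta$ is non-decreasing, so integrating~\eqref{eq:diff} gives
\begin{equation}\label{eq:integrated}
\frac1{\chi(s)}-\frac1{\chi(s')}\geq r(s'-s)\qquad(0\leq s\leq s'\leq t).
\end{equation}
Taking $s=0$ and $s'=t$ shows that $t\leq2$.

Choose $\ell$ with $K^\ell\leq\chi(t)<K^{\ell+1}$. Define $t_j$ by $\chi(t_j)=K^j$ for $0\leq j\leq\ell$, so that $t_0=0$, and put $t_{\ell+1}=t$. By~\eqref{eq:integrated},
\[(t_{j+1}-t_j)K^j\leq\frac{1-1/K}{r}\leq r\qquad(0\leq j\leq\ell).\]
The function $P_j=K^{-j}J*G_{t_j}$ is a symmetric probability distribution. It satisfies $P_j(0)\leq\|J\|_\infty\leq\max\{J(0),1/2\}\leq1-1/M$, so Lemma~\ref{lem:conv} applies to it. Convolving~\eqref{eq:upper} with $J$ gives
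\[J*G_{t_{j+1}}\leq K^jP_j+rP_j*J*G_{t_{j+1}}.\]
We iterate this. The remainder tends to zero because $r<1$ and $\chi(t)<\infty$, and we find
\begin{equation}\label{eq:iterate}
K^jP_j=J*G_{t_j}\leq J*G_{t_{j+1}}\leq K^j\sum_{k\geq1}r^{k-1}P_j^{*k}.
\end{equation}

Write $h_j=\|P_j*P_j\|$. For $j<\ell$, we convolve the last inequality of~\eqref{eq:iterate} with itself and apply Lemma~\ref{lem:conv}, which gives
\[h_{j+1}\leq\frac1{K^2}\sum_{k\geq2}(k-1)r^{k-2}\|P_j^{*k}\|\leq\frac{Ah_j}{K^2r^2}\int_0^\infty x^{-1/4}e^{-x/(2K)}\,dx\leq4AK^{-5/4}h_j=\frac{h_j}{2K}.\]
Thus $K^jh_j\leq2^{-j}\|J*J\|$ for $j\leq\ell$. Summing the increments in~\eqref{eq:iterate}, and using $\sum_{k\geq2}k^{-5/4}\leq4$,
\[\|J*G_t-J\|\leq\sum_{j=0}^\ell K^j\sum_{k\geq2}\|P_j^{*k}\|\leq4A\sum_{j=0}^\ell K^jh_j\leq8A\|J*J\|.\]
In particular $B:=\|J*G_t\|\leq(1+8A)\sqrt\theta$. The case $s=0$ of~\eqref{eq:upper} reads $G_t\leq\delta+tJ*G_t$. Together with $J\leq V$ and $t\leq2$, it gives
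\[\|V*G_t\|_\infty\leq\theta+2\sqrt{M\theta}\,B,\qquad\|J*G_t*G_t\|_\infty\leq\|V*G_t\|_\infty+2B^2.\]
So there is a constant $C_M$, depending only on $M$, such that~\eqref{eq:boot} implies both~\eqref{eq:norms} and $\beta(t)\leq C_M\lambda\theta$.

Now set $\varepsilon_M=1/(4KC_M)$. We have shown that $\beta$ takes no value in the interval $(1/(4K),1/(2K)]$. It vanishes at $0$, and it is continuous on $[0,\tc)$ because $t\mapsto G_t$ is continuous in $\ell^1$. Hence~\eqref{eq:boot} holds for every $t<\tc$, along with all its consequences. In particular $\tc\leq2$, and $\chi(t)\to\infty$ as $t\uparrow\tc$. Integrating~\eqref{eq:diff} from $t$ to $\tc$ gives~\eqref{eq:chi}.
\end{proof}

\subsection{Strands and loops}
From now on we assume~\eqref{eq:hyp}, with $\varepsilon$ small enough for each of the finitely many steps below. The letters $C,C_1,C_2$ denote absolute constants, of which only $C$ may change from line to line. We write $X\asymp X'$ when $X/X'$ lies between two positive absolute constants. Throughout, $0<z<\mu^{-2}$ and $y=\sqrt z$.

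Give an $n$-step walk $\sigma$ from the origin the weight $w(\sigma)=y^n(1-\lambda)^{N}$, where $N$ counts the collisions among $\sigma_1,\dots,\sigma_n$, the root being ignored. Let $s_n(x)$ be the total weight of those which end at $x$, and define
\[H=\sum_{n\geq1}s_n,\qquad u_n=\|s_n\|_1.\]
Then $u_0=1$, and $u_n=qc_{n-1}y^n\geq(\mu y)^n$ for $n\geq1$. Let $D$ be the uniform distribution on $\Omega$, and put
\[\kappa=\|D*D\|/\|D\|\leq1.\]

A \emph{loop} of length $|b|=n\geq1$ is a pair $b=(\omega^1,\omega^2)$ of $n$-step walks from the origin whose only contact is at index $n$. The loops of length $1$ are the bound steps. We regard a loop as a bead with displacement $\omega^1_n$, whose monomers are its $2n$ monomers of positive index. Its weight $w_z(b)$ is $z^n$ times a factor $1-\lambda$ for each collision among these monomers. Let
\[W(z)=\sum_bw_z(b).\]

\begin{lem}\label{lem:loops}
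We have
\begin{gather}
\|H\|^2\leq(1+C_1\kappa)^2qz\leq C/q,\qquad\|H\|_\infty\leq Cy\leq C/q,\label{eq:H}\\
qz\leq W(z)\leq zW'(z)\leq(1+C_1\kappa)^2qz.\label{eq:W}
\end{gather}
The distribution $p(b)=w_z(b)/W(z)$ satisfies~\eqref{eq:M} with $M=2(1+C_1)^2$, and has $\theta\leq C/q$.
\end{lem}

\begin{proof}
Apply Proposition~\ref{prop:chain} with single steps as the beads, each carrying one monomer at its endpoint. Then $J=V=D$ and $\theta=1/q$, and we may take $M=2$. Here $\tc=q/\mu$, and at $t=qy$ we have $G_t=\delta+H$. Thus $qy\leq2$ and $H\leq qy\,D*G_t$. Since $\|D\|=q^{-1/2}$, the bounds~\eqref{eq:H} follow from~\eqref{eq:norms}.

We next show that
\begin{equation}\label{eq:marked}
\sum_bw_z(b)v_b(x)\leq2H(x)^2.
\end{equation}
Take a loop of length $n$ with a marked monomer at $x$. At the cost of the factor $2$ we may suppose that this monomer is $\omega^1_i$. Then
\[(\omega^1_0,\dots,\omega^1_i)\qquad\text{and}\qquad(\omega^2_0,\dots,\omega^2_n,\omega^1_{n-1},\dots,\omega^1_i)\]
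are non-empty walks from $0$ to $x$, the second being just $\omega^2$ if $i=n$. Their lengths are $i$ and $2n-i$, so they determine the marked loop. There is no contact before index $n$, so two non-root monomers of either walk which share a site form a collision of the loop. The two walks have at most one non-root monomer in common, so no collision is counted twice. The product of their weights is therefore at least $w_z(b)$, which proves~\eqref{eq:marked}.

Summing~\eqref{eq:marked} over $x$ gives $zW'(z)\leq\|H\|^2$, and the bound steps contribute $qz$ to $W(z)$. This proves~\eqref{eq:W}, and also $\|V\|_1=2zW'(z)/W(z)\leq M$. The bound steps have non-zero displacement and total probability $qz/W(z)\geq1/M$, so~\eqref{eq:M} holds. Finally, \eqref{eq:marked} gives $\theta\leq2\|H\|_\infty^2/(qz)\leq C/q$.
\end{proof}

We can now apply Proposition~\ref{prop:chain} a second time, with loops as the beads. In what follows $J$, $V$, $G_t$, $\chi$ and $\tc=\tc(z)$ refer to this choice. Define
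\[Y(z,a)=\chi(aW(z)),\qquad a_*(z)=\frac{\tc(z)}{W(z)}.\]
Then $Y$ is the generating function of molecules which are empty or end in a contact, with collisions involving the root ignored. It is finite exactly when $a<a_*(z)$, and in that case~\eqref{eq:chi} becomes
\begin{equation}\label{eq:Y}
\frac1{W(z)(a_*(z)-a)}\leq Y(z,a)\leq\frac1{(1-C_2\lambda/q)\,W(z)(a_*(z)-a)},
\end{equation}
where $C_2\lambda/q\leq1/2$. As $1\leq\tc\leq2$, this implies $Y(z,a)\asymp(1-a/a_*(z))^{-1}$. It remains to restore the root and the two free ends.

\begin{prop}\label{prop:ends}
For $0<z<\mu^{-2}$ and $0<a<a_*(z)$,
\[Z(z,a)\asymp\frac{Y(z,a)}{1-\mu^2z}.\]
\end{prop}

\begin{proof}
Give a pair $(\sigma^1,\sigma^2)$ of walks of equal length from the origin the weight $w(\sigma^1)w(\sigma^2)$. The total weight of such pairs is $U=\sum_nu_n^2<\infty$. By the Cauchy--Schwarz inequality, $\sum_{n\geq i,j}u_{n-i}u_{n-j}\leq U$ for all $i,j\geq0$. Cutting the walks at the monomers in question therefore gives two bounds:
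\begin{itemize}
\item the weighted number of non-root monomers of $\sigma^1$ (or of $\sigma^2$) at $x$ is at most $UH(x)$;
\item the weighted number of pairs $i,j\geq1$ with $\sigma^1_i=\sigma^2_j$ is at most $U\|H\|^2$.
\end{itemize}

We first estimate $U$. From $u_n\geq(\mu y)^n$ we get $U\geq(1-\mu^2z)^{-1}$. A walk of length $2n$, seen from its midpoint, is a pair $(\sigma^1,\sigma^2)$. The two bounds above, with $(1-\lambda)^N\geq1-\lambda N$ and~\eqref{eq:H}, then give
\[\sum_nc_{2n}z^n\geq U-\lambda U\left(\|H\|^2+2H(0)\right)\geq U/2.\]
The left side is at most $\sum_nu_n$, which is at most $2/(1-\mu y)\leq4/(1-\mu^2z)$ by~\eqref{eq:chi} for a single strand. Hence $U\asymp(1-\mu^2z)^{-1}$.

Let $U^*$ be the weight of those pairs which have no contact. Cutting a pair at its last contact, or at the root if there is none, gives
\[U\leq U^*\sum_{k\geq0}\|s_k\|^2\leq U^*(1+\|H\|^2)\leq CU^*.\]

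Now cut a molecule in the same way. It consists of the root, a chain of loops $\gamma$, and a pair $(\sigma^1,\sigma^2)$ without contacts. Its weight is $w(\gamma)w(\sigma^1)w(\sigma^2)(1-\lambda)^N$, where $w(\gamma)$ is evaluated at $t=aW(z)$ and $N$ counts the collisions between different members of this list of four. Thus $Z\leq YU$. For a lower bound we estimate the weighted sum of $N$, dropping the condition on contacts and using~\eqref{eq:density}.
\begin{itemize}
\item {\bf Case 1.} Collisions between $\sigma^1$ and $\sigma^2$ contribute at most $YU\|H\|^2$.
\item {\bf Case 2.} Those between $\gamma$ and the free ends contribute at most $2tYU(\tilde V*G_t*H)(0)$.
\item {\bf Case 3.} Those involving the root contribute at most $tYU(G_t*V)(0)+2U(G_t*H)(0)$.
\end{itemize}
By~\eqref{eq:norms} and Lemma~\ref{lem:loops} we have $\|G_t*V\|_\infty\leq C/q$ and $\|J*G_t\|\leq Cq^{-1/2}$, and so
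\[\|G_t*H\|_\infty\leq\|H\|_\infty+t\|J*G_t\|\,\|H\|\leq C/q.\]
Since $t\leq2$ and $Y\geq1$, the three cases total at most $CYU/q$. Therefore $Z\geq YU^*-C\lambda YU/q$, which is at least $YU^*/2$ when $\varepsilon$ is small enough.
\end{proof}

\section{Singularities and critical behaviour}
Proposition~\ref{prop:ends} exhibits two competing singularities. One comes from the free ends and lies at $z=\mu^{-2}$. The other comes from the chain of loops and lies on the curve $a=a_*(z)$. The order of the transition is decided by the angle at which they meet. Put
\begin{equation}\label{eq:rho}
\rho_0=\frac{1-C_2\lambda/q}{(1+C_1\kappa)^2},
\end{equation}
and note that $\rho_0$ is at least the absolute constant $\frac12(1+C_1)^{-2}$.

\begin{lem}\label{lem:curve}
For $0<z<z'<\mu^{-2}$,
\[\frac{z'}{z}\leq\frac{a_*(z)}{a_*(z')}\leq\left(\frac{z'}{z}\right)^{1/\rho_0}.\]
\end{lem}

\begin{proof}
The number of contacts of a molecule is at most its length, so $Y(z,az'/z)\leq Y(z',a)$. This gives the first inequality.

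For the second, let $\Delta=W(z')-W(z)$. In $Y(z',a)$, write the weight of each loop as $w_z(b)+(w_{z'}(b)-w_z(b))$ and expand the product. Cutting on both sides of every loop which receives the second term gives
\[Y(z',a)\leq\sum_{k\geq0}(a\Delta)^k\,Y(z,a)^{k+1}.\]
By~\eqref{eq:Y}, this converges whenever $a\Delta<(1-C_2\lambda/q)W(z)(a_*(z)-a)$. Every such $a$ is therefore less than $a_*(z')$, and hence
\[\frac{a_*(z)}{a_*(z')}\leq1+\frac{\Delta}{(1-C_2\lambda/q)W(z)}\leq\left(\frac{W(z')}{W(z)}\right)^{1/(1-C_2\lambda/q)},\]
where the last step is Bernoulli's inequality. By~\eqref{eq:W}, the logarithmic derivative $zW'(z)/W(z)$ is at most $(1+C_1\kappa)^2$ on $(0,\mu^{-2})$. Integrating this bound from $z$ to $z'$ finishes the proof.
\end{proof}

It follows that $a_*$ is a continuous and strictly decreasing bijection from $(0,\mu^{-2})$ onto $(\ac,\infty)$, where
\[\ac:=\lim_{z\uparrow\mu^{-2}}a_*(z).\]

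\begin{thm}\label{thm:gf}
Assume~\eqref{eq:hyp}. Then $1<\ac<\infty$. For $z>0$ and $a\geq1$, the series $Z(z,a)$ converges if and only if $z<\mu^{-2}$ and $a<a_*(z)$, and in that case
\[Z(z,a)\asymp\frac1{(1-\mu^2z)\,(1-a/a_*(z))}.\]
In particular $Z(z,\ac)\asymp(1-\mu^2z)^{-2}$ for $0<z<\mu^{-2}$.
\end{thm}

\begin{proof}
Ignoring the collisions between the two strands gives $Y(z,1)\leq\sum_k\|s_k\|^2\leq C$. By~\eqref{eq:Y}, $1-1/a_*(z)$ is then bounded below by a positive constant, so $\ac>1$.

For $a\geq1$ we have $Z_n\geq c_{2n}\geq\mu^{2n}$, so the series diverges when $z\geq\mu^{-2}$. When $z<\mu^{-2}$ and $a<a_*(z)$, the estimate follows from~\eqref{eq:Y} and Proposition~\ref{prop:ends}. It shows that $Z(z,a)\to\infty$ as $a\uparrow a_*(z)$, and so by monotonicity the series diverges for $a\geq a_*(z)$.

Finally, letting $z'\uparrow\mu^{-2}$ in Lemma~\ref{lem:curve} gives $(\mu^2z)^{1/\rho_0}\leq\ac/a_*(z)\leq\mu^2z$. Hence
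\[1-\mu^2z\leq1-\frac{\ac}{a_*(z)}\leq\frac{1-\mu^2z}{\rho_0},\]
which proves the last assertion.
\end{proof}

In the notation of~\cite{CCG}, Theorem~\ref{thm:gf} says that the entropic exponent is $\gamma=1$ in both phases and $\gamma^*=2$ at the melting point, and that the crossover exponent is $\phi=1$. Here the exponents are understood in the sense of two-sided bounds on the generating function.

\section{Order of the melting transition}
To pass from the radius of convergence to the free energy, we need to know that the limit defining $f$ exists. This does not depend on~\eqref{eq:hyp}.

\begin{lem}\label{lem:limit}
For every $d$, $\Omega$, $\lambda$ and $\alpha\geq0$, the limit $f(\alpha)$ exists.
\end{lem}

\begin{proof}
Let $a=e^\alpha$. Allow the two strands to start at arbitrary sites, ignore their monomers of index $0$, and let $\bar Z_n$ be the supremum over the starting sites of the resulting partition function. Then $\bar Z_{n+m}\leq\bar Z_n\bar Z_m$, so $g=\lim\frac1n\log\bar Z_n$ exists and $\bar Z_n\geq e^{gn}$. As $\mu^{2n}\leq Z_n\leq\bar Z_n$, there is nothing more to prove if $g=2\log\mu$.

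Suppose that $g>2\log\mu$. Cutting at the first contact gives
\[\bar Z_n\leq(qc_{n-1})^2+a\sum_{k=1}^n(qc_{k-1})^2Z_{n-k}.\]
Fix $0<\eta<1$. The first term and the terms with $k>\eta n$ add up to $o(e^{gn})$, because $Z_{n-k}\leq\bar Z_{n-k}$ and $g>2\log\mu$. In the other terms we use $qc_{k-1}\leq q^k$ and $Z_{n-k}\leq(aq^2)^{n-k-m}Z_m$, where $m=n-\lfloor\eta n\rfloor$. For large $n$ this gives
\[e^{gn}\leq2an\,(aq^2)^{\eta n}Z_m.\]
As $n$ increases, $m$ runs through all large integers. Letting $\eta\to0$ shows that $\liminf\frac1m\log Z_m\geq g$.
\end{proof}

\begin{thm}\label{thm:order}
There is an absolute constant $\varepsilon>0$ such that the melting transition is first-order whenever $d\geq5$ and $\lambda/q\leq\varepsilon$. More precisely, $\alphac=\log\ac>0$, and
\[f(\alpha')-f(\alpha)\geq\rho_0(\alpha'-\alpha)\qquad\text{for }\alphac\leq\alpha\leq\alpha',\]
with $\rho_0$ as in~\eqref{eq:rho}. Thus $\rho(\alpha)=0$ for $0\leq\alpha<\alphac$, and $\rho(\alpha)\geq\rho_0$ for $\alpha\geq\alphac$.
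\end{thm}

\begin{proof}
By Theorem~\ref{thm:gf}, the radius of convergence of $Z(\cdot,a)$ is $\mu^{-2}$ for $1\leq a\leq\ac$, and is $a_*^{-1}(a)<\mu^{-2}$ for $a>\ac$. This identifies $\alphac$. For $\alphac<\alpha<\alpha'$, apply Lemma~\ref{lem:curve} with $z=e^{-f(\alpha')}$ and $z'=e^{-f(\alpha)}$. The case $\alpha=\alphac$ follows by continuity.
\end{proof}

The jump is also seen in typical long molecules. Let $\eta>0$. If $\alpha>\alphac$, the probability that a molecule of length $n$ has fewer than $(\rho_0-\eta)n$ contacts is at most
\[e^{(\alpha-\alphac)(\rho_0-\eta)n}\,Z_n(\alphac)/Z_n(\alpha),\]
which decays exponentially by Theorem~\ref{thm:order}. If $\alpha<\alphac$, the probability of more than $\eta n$ contacts is at most $e^{-(\alphac-\alpha)\eta n}Z_n(\alphac)/Z_n(\alpha)$, which also decays exponentially.

We can compare the melting point with that of a solvable model. If collisions between different loops were ignored, it would be $1/W(\mu^{-2})$. Setting $t=0$ in~\eqref{eq:chi} bounds $\tc(z)$, and letting $z\uparrow\mu^{-2}$ gives
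\[1\leq\ac W(\mu^{-2})\leq(1-C_2\lambda/q)^{-1}.\]
For the nearest-neighbour model of~\cite{CCG} we have $q=2d$ and $\kappa^2\leq3/(2d)$, and~\eqref{eq:chi} for a single strand gives $q/\mu=1+O(1/d)$. So~\eqref{eq:W} and~\eqref{eq:rho} yield
\[\ac=2d\left(1+O(d^{-1/2})\right),\qquad\rho(\alphac)=1-O(d^{-1/2})\qquad\text{as }d\to\infty.\]
In high dimensions, almost all of the base pairs therefore open at the melting point itself.

\section{Conclusion}
We have shown that a lattice model of DNA, in which every part of the molecule repels every other part, has a first-order melting transition under condition~\eqref{eq:hyp}. The proof uses one estimate for self-avoiding chains twice. For a single strand it shows that a loop has bounded mean length. For a chain of loops it shows that the repulsion between them does not destroy the jump in the density of contacts.

The restriction $d\geq5$ cannot be removed from a statement which includes $\lambda=0$, since the transition of the Poland--Scheraga model is not first-order for $d\leq4$. For $\lambda>0$ and $2\leq d\leq4$, the first-order transition predicted in~\cite{KMP} would have to be produced by the repulsion itself, and this remains open. We have also made no attempt to optimise $\varepsilon$, so the strictly self-avoiding nearest-neighbour model remains open for $5\leq d<1/(2\varepsilon)$.

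\appendix
\section*{Appendix}
\begin{thm*}[Macbeath~\cite{Macbeath}]
Let $X$ and $X'$ be non-empty compact subsets of a torus $\T^n$, $n\geq1$, with normalised Haar measure $|\cdot|$. Then the sumset $X+X'=\{x+x':x\in X,\ x'\in X'\}$ satisfies
\[|X+X'|\geq\min\{1,|X|+|X'|\}.\]
\end{thm*}

\end{document}
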